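\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ev}{\mathbf e}
\newcommand{\Ev}{\mathbf E}
\newcommand{\dv}{\mathbf d}
\newcommand{\xh}{\hat{\mathbf x}}
\newcommand{\Sob}{\mathrm H}
\newcommand{\Leb}{\mathrm L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Counterpropagating dipole-mode vector solitons\\ in crystals of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that counterpropagating dipole-mode vector solitons can be stable in photorefractive crystals of any length. For the solutions that we construct in a two-mode electro-optic core, this happens if and only if the two beams carry equal power. For unequal powers, with or without a core, we derive the growth rate of the instability of long crystals in closed form. Both the saturable and the anisotropic nonlocal model are treated, with charge diffusion neglected.
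\end{abstract}

Solitons made of two counterpropagating (CP) beams were suggested in 1993 \cite{haelterman} and first seen with stripe beams \cite{cohen}. Schr\"oder et al.\ \cite{schroeder} later observed a stable CP dipole-mode vector soliton in an SBN crystal and found that it forms far more slowly than its copropagating counterpart. Simulations and experiments show, however, that CP solitons lose their stability beyond a threshold length \cite{belic03,motzek03,jander,jovic}. The analytical accounts of this threshold treat the beams as particles \cite{motzek03,belic04} or as plane waves \cite{jovic}; they are reviewed in Ref.~\cite{review}. Photonic lattices have been shown to suppress the instability in a crystal of given length \cite{koke}. To our knowledge, no self-trapped CP dipole state has been shown to be stable at all lengths, and its temporal spectrum has not been derived from the field equations.

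In this paper we address both questions without a trial function or a truncation to finitely many modes. We show that the dipole-mode soliton contains an exact resonance, which destabilizes it in long crystals when the powers differ. At equal powers the resonance gives no gain, and we use this to construct solitons whose relaxation rate does not deteriorate with the length.

The two components of a dipole-mode vector soliton are mutually incoherent and occupy the fundamental mode (FM) and the dipole mode of the waveguide that they induce together \cite{garcia}. Let the FM beam $F$ enter the crystal at $z=0$ and the dipole $B$ at $z=L$. We measure time in units of the dark relaxation time, the intensity $I=|F|^2+|B|^2$ in units of the background, and the screening field $\ev$ in units of the bias field, which points along $\xh$. Then
\begin{subequations}\label{model}
\begin{gather}
i\partial_zF=H[\ev]F,\qquad -i\partial_zB=H[\ev]B,\qquad
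H[\ev]=-\tfrac12\nabla_\perp^2-W-g\,e_x,\\
\partial_t\ev=-\ev+Q\big[I(\xh-\ev)\big],\qquad \ev=Q\ev .\label{medium}
\end{gather}
\end{subequations}
Here $Q$ is one of two orthogonal projections. The choice $Q=\nabla_\perp\nabla_\perp^{-2}\operatorname{div}$ gives the \emph{anisotropic model} \cite{za} used in Ref.~\cite{schroeder}, without the diffusion term that causes beam-bending. Projection onto the $x$ component gives the saturable \emph{local model} \cite{belic03,review}, with steady state $e_x=I/(1+I)$. The coupling $g$ and the index profile $W$ of the dark, biased crystal are constants in a homogeneous sample. To include cores and lattices, we let them be any real smooth functions of $\mathbf r=(x,y)$ that are even in $y$ and bounded together with their derivatives.

By a CP dipole-mode soliton we mean a solution
\[
\ev=\ev_*(\mathbf r),\qquad F=\sqrt{P_F}\,u\,e^{-i\lambda_uz},\qquad
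B=\sqrt{P_B}\,v\,e^{i\lambda_v(z-L)},\qquad P_F,P_B>0,
\]
where $\ev_*$ lies in all Sobolev spaces $\Sob^k$ and $H=H[\ev_*]$ is even in $y$. The function $u>0$ is the normalized ground state of $H$, and $v$ is its lowest normalized $y$-odd state, positive for $y>0$. In homogeneous crystals these profiles coincide with the copropagating ones, which have been obtained by perturbation theory and numerically \cite{garcia,yang,motzek01}. We denote the soliton intensity by $I_*$ and put
\[
P=P_F+P_B,\quad q=P_F/P_B,\quad \omega=\lambda_v-\lambda_u>0,\quad w=uv,\quad \Ev=\xh-\ev_* .
\]
The inputs are held fixed, and we follow the deviation $\dv=\ev-\ev_*$. Let $\partial_t\dv=G\dv$ be the linearized equation, and let $s(L)$ be the largest real part in the spectrum of $G$, or $-1$ if that is larger. We call the soliton stable if $s(L)<0$ and unstable if $s(L)>0$. As shown below, both properties carry over to the nonlinear equations.

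The behaviour of long crystals is governed by the two numbers
\begin{equation}\label{gamma}
c=\int g\,w\;\xh\cdot Q[w\Ev]\,d\mathbf r,\qquad
\Gamma=|c\,(P_F-P_B)|\,\max_{m=1,2,\dots}\frac{2\pi m}{4\pi^2m^2+\ln^2q}.
\end{equation}
In the local model $c=\int gw^2/(1+I_*)\,d\mathbf r$. In the anisotropic model with constant $g>0$, a sufficient condition for $c>0$ is $\|w\ev_*\|<\|Q[w\xh]\|$. Unlabelled norms are $\Leb^2$ norms or the corresponding operator norms.

\begin{theorem}\label{t1}
Consider a CP dipole-mode soliton of any intensity with $P_F\ne P_B$.

(a) In either model, suppose that $c\neq0$, that $\lambda_v$ is simple, and that $\lambda_v+\omega$ is not an eigenvalue of $H$. Then for each integer $m$ the operator $G$ has eigenvalues
\begin{equation}\label{law}
\sigma_m^\pm=\frac{c\,(P_F-P_B)}{2\pi m\pm i\ln q}\,L+o(L),\qquad L\to\infty .
\end{equation}
Thus $\liminf s(L)/L\ge\Gamma>0$. If $\omega$ is the only positive number that is both the distance of an eigenvalue from $\lambda_u$ and the distance of an eigenvalue from $\lambda_v$, then $s(L)/L\to\Gamma$.

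(b) In the local model with $g\ge0$, $g\not\equiv0$, one has $\liminf s(L)/L>0$ with no further assumption.
\end{theorem}

The cause is a grating with transverse profile $uv$ and period $2\pi/\omega$. It scatters the forward beam from $u$ into $v$ and the backward beam from $v$ into $u$, and both processes are phase matched automatically. Each beam writes the grating with its own scattered light, so mutual incoherence does not prevent it. This is the principle of the double phase-conjugate mirror \cite{weiss}, and the logarithm in Eq.~\eqref{law} is familiar from the plane-wave theory of that device \cite{fischer}. Self-written intermodal gratings are also known from fiber amplifiers \cite{tmi}. The theorem shows that this process survives in the full soliton problem, with the radiation and all other guided modes included. Since $W$ is arbitrary, a fixed lattice cannot remove it.

The rate $\Gamma$ vanishes at equal powers. To exploit this, we call a smooth, compactly supported, $y$-even function $\Phi$ a \emph{two-mode well} if $-\frac12\nabla_\perp^2-\Phi$ has exactly two bound states $u_0,v_0$, the upper one $v_0$ is odd in $y$, and zero is a regular point of the spectrum. The last condition means that no mode is exactly at cut-off. An example is given below.

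\begin{theorem}\label{t2}
Let $W$ and $g\ge0$, $g\not\equiv0$, have compact support, and fix $q>0$. The constants $C$ below are independent of $P$ and $L$.

(a) In the local model, let $W+g$ be a two-mode well. For all large $P$ there is a CP dipole-mode soliton such that
\[
s(L)=-1\qquad\text{whenever}\qquad |P_F-P_B|\,L\le P^2/C .
\]

(b) In either model, let $W$ be a two-mode well with $c_0=\int g\,u_0v_0\,\xh\cdot Q[u_0v_0\xh]\,d\mathbf r\neq0$. For all small $P$ there is a CP dipole-mode soliton such that
\begin{equation}\label{weak}
s(L)\le-1+C\big(P+|P_F-P_B|\,L\big)\qquad\text{for all }L .
\end{equation}
If $q\neq1$, $\epsilon>0$ and $P$ is small enough, it is stable whenever $\Gamma L\le1-\epsilon$ and unstable whenever $\Gamma L\ge1+\epsilon$.

In both cases the soliton is stable for every $L$ if and only if $P_F=P_B$.
\end{theorem}

Part (a) includes $W=0$. This describes an electro-optic core whose built-in index excess is cancelled by the bias. Weak light then diffracts freely, and the beams are trapped entirely by their own screening field. In part (b) the beams are nonlinear modes of an existing channel. The condition $c_0\ne0$ always holds in the local model. In the anisotropic model it holds if $g$ equals its maximum on a large enough disc, because $\|Q[u_0v_0\xh]\|>0$.

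Our third result concerns the formation dynamics and allows deviations of any size. Put
\[
b=\|g\|_\infty\,\big\|\sqrt{1+I_*}\,\Ev\big\|_\infty\,\big(P_F\|u\|_\infty^2+P_B\|v\|_\infty^2\big)^{1/2}.
\]

\begin{theorem}\label{t3}
In either model, every solution with the inputs of a dipole-mode soliton satisfies, as long as it exists,
\[
\|\dv(t)\|\le e^{-(1-2bL/\pi)t}\,\|\dv(0)\|\qquad\text{if } 2bL<\pi .
\]
If instead both beams enter at $z=0$, then for every $L$
\[
\|\dv(t)\|\le e^{-t+2\sqrt{bLt}}\,\|\dv(0)\|\qquad\text{for } t\ge bL .
\]
\end{theorem}

The two geometries therefore differ in principle. The copropagating soliton has $s(L)=-1$ at every length. For a CP soliton covered by Theorem~\ref{t1}, the continuous function $s(L)$ is negative for short crystals and positive for long ones. Its relaxation time $1/|s(L)|$ thus diverges at a finite length. Such critical slowing down is known for the double phase-conjugate mirror \cite{engin}. It may contribute to the slow formation seen in Ref.~\cite{schroeder}, although a comparison with that experiment would have to include beam-bending.

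To prove the theorems, we first set up the linearized problem. We use the spaces $X=\Leb^2(0,L;\Sob^2)$ and $Y=\Leb^2(0,L;\Leb^2)$ of fields with $\dv=Q\dv$. Since $\Sob^2$ is an algebra, the Dyson series gives $F,B\in C([0,L];\Sob^2)$ as analytic functions of $\ev\in X$. Equation~\eqref{medium} is then an ordinary differential equation in $X$ with an analytic right-hand side, and solutions are understood in this sense. An index change $n=gd_x$ replaces the forward profile $u$, to first order, by $u+i\int_0^ze^{-i(H-\lambda_u)(z-z')}u\,n(z')\,dz'$, and similarly for the backward beam. The intensity changes by
\begin{equation}\label{K}
\begin{split}
(Kn)(z)={}&2P_F\int_0^z u\,\sin\big[(H-\lambda_u)(z-z')\big]\,u\,n(z')\,dz'\\
&+2P_B\int_z^L v\,\sin\big[(H-\lambda_v)(z'-z)\big]\,v\,n(z')\,dz',
\end{split}
\end{equation}
and
\[
G\dv=-A\dv+Q[\Ev\,K(gd_x)],\qquad A\dv=\dv+Q[I_*\dv].
\]

We need two properties of $K$. Let $f$ stand for $u$ or $v$, and fix $\varepsilon>0$. The first property is that
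\begin{equation}\label{high}
f(H-\lambda\mp i\varepsilon)^{-1}\text{ is compact and tends to zero in norm as }\lambda\to\pm\infty .
\end{equation}
The two signs are independent. By the resolvent identity it suffices to consider $H_f=-\frac12\nabla_\perp^2$. The product of the operator with its adjoint is then
\[
\frac1{2\varepsilon}\int_{-\infty}^\infty e^{-\varepsilon|\xi|-i\lambda\xi}\,f e^{iH_f\xi}f\,d\xi .
\]
The operators $fe^{iH_f\xi}f$ are uniformly bounded. The explicit Fresnel kernel shows that they are Hilbert--Schmidt and norm continuous for $\xi\ne0$. The integral is therefore compact, and the Riemann--Lebesgue lemma gives \eqref{high}.

For the second property, note that each term of $K$ is a convolution with the additional factor $e^{-\varepsilon|z-z'|}$, restricted to $(0,L)$ and conjugated by $e^{\pm\varepsilon z}$. Its Fourier symbol follows from
\[
\int_0^\infty2\sin(\Omega\xi)\,e^{-\varepsilon\xi-ik\xi}\,d\xi=\frac1{\Omega-k+i\varepsilon}+\frac1{\Omega+k-i\varepsilon}.
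\]
Let $K'$ be obtained by inserting spectral projections $\Pi'_u$, $\Pi'_v$ of $H$ next to the two sines in Eq.~\eqref{K}. Plancherel's theorem, used as in Kato's smoothing theory \cite{kato}, gives
\begin{equation}\label{planch}
\|K'\|\le2Pe^{\varepsilon L}\max_{f=u,v}\,\sup_{\lambda\in\mathbb R}\big\|f(H-\lambda-i\varepsilon)^{-1}\Pi'_ff\big\| .
\end{equation}

By \eqref{high}, the symbols of $K$ are continuous, compact-valued and vanish at infinity as operators on $\Leb^2$. They are uniformly bounded on $\Sob^4$, the domain of the square of $H$, so by interpolation they have the same three properties on $\Sob^2$. Such a symbol is a uniform limit of finite sums of compact operators multiplied by continuous scalar functions of compact support. These scalar symbols give Hilbert--Schmidt operators on $(0,L)$. Hence $K$ is compact in both norms.

The operator $A\ge1$ is self-adjoint, so $\sigma+A$ is invertible in $Y$ for $\re\sigma>-1$. Differentiating $(\sigma+A)\dv=\mathbf h$ twice in $\mathbf r$, by difference quotients, shows the same in $X$. By the analytic Fredholm theorem, the spectrum of $G$ in this half-plane, and also in $|\sigma|>\|A\|$, consists of isolated eigenvalues. In the half-plane it is the same in both spaces. Indeed $X\subset Y$, and if $\sigma-G$ is invertible in $X$, it has dense range and index zero in $Y$. Shortening the crystal amounts to multiplying the compact part of $G$ on both sides by the indicator function of a shorter interval. This operation is norm continuous, so $s(L)$ is continuous.

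The nonlinear remainder is quadratic in $X$, so standard results on differential equations apply \cite{henry}. If $s(L)<0$, all small deviations decay exponentially in $X$. If $s(L)>0$, there is a line $\re\sigma=\text{const}\in(0,s(L))$ that avoids the spectrum. The corresponding strong unstable manifold contains nonzero solutions with $\dv\to0$ as $t\to-\infty$. Arbitrarily small deviations thus grow to a fixed size.

We now turn to Theorem~\ref{t1} and work in $Y$. We first show, in the spirit of the RAGE theorem \cite{rs}, that radiation contributes only $o(L)$. For each $\eta>0$ there are $\delta\in(0,1)$ and a finite set $\Lambda\subset\mathbb R$ such that
\begin{equation}\label{small}
\big\|f\,\mathbf 1(|H-\lambda|\le\delta,\ H\notin\Lambda)\big\|^2\le\eta\qquad\text{for all }\lambda\in\mathbb R,
\end{equation}
where $\mathbf 1$ denotes a spectral projection. For large $|\lambda|$ this follows from \eqref{high}. For fixed $\lambda_0$, the projections $\mathbf 1(0<|H-\lambda_0|<\delta_0)$ tend strongly to zero as $\delta_0\to0$, while $f\,\mathbf 1(|H-\lambda_0|\le1)$ is compact. Their product thus tends to zero in norm. We cover the remaining bounded range of $\lambda$ by finitely many intervals on which the squared norm is at most $\eta$, let $\Lambda$ be the set of their centres, and take $2\delta$ below a Lebesgue number of the cover. This proves \eqref{small}.

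Let $\Pi_\lambda$ be the eigenprojection of $H$ at $\lambda$, which is zero if $\lambda$ is not an eigenvalue. Put $z=L\zeta$, $V=\int_0^\zeta d\zeta'$, $V^*=\int_\zeta^1d\zeta'$ and $U_\nu=e^{i\nu L\zeta}$. For real $\nu$ define the compact, $L$-independent operators
\begin{align*}
M_\nu&=-i\,(T_\nu^+V+T_\nu^-V^*)=-M_{-\nu},\\
T_\nu^+\dv&=P_F\,Q\big[\Ev\,u\,(\Pi_{\lambda_u+\nu}-\Pi_{\lambda_u-\nu})\,u\,gd_x\big],\\
T_\nu^-\dv&=P_B\,Q\big[\Ev\,v\,(\Pi_{\lambda_v-\nu}-\Pi_{\lambda_v+\nu})\,v\,gd_x\big].
\end{align*}
Choose a finite set $\mathcal F=-\mathcal F$ that contains $\Lambda-\lambda_u$ and $\Lambda-\lambda_v$. In Eq.~\eqref{K} we separate the eigenvalues in $\lambda_f+\mathcal F$ and write their sines as exponentials. By \eqref{planch} with $\varepsilon=1/L$ and \eqref{small}, the rest has norm at most $C(\eta L+1/\delta)$. Thus
\begin{equation}\label{split}
G/L=S_L+O(\eta)+o(1),\qquad S_L=\sum_{\nu\in\mathcal F}U_\nu M_\nu U_\nu^*,
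\end{equation}
in norm as $L\to\infty$. Moreover $\|M_\nu\|=O(\eta)$ for $\nu\notin\mathcal F$. The set $\Sigma=\{0\}\cup\bigcup_\nu\operatorname{spec}M_\nu$ is therefore compact and accumulates at most at zero.

We claim that the spectrum of $G/L$ converges to $\Sigma$. On a compact set of values $\mu$ disjoint from $\Sigma$, the compact operators $N_\nu=(\mu-M_\nu)^{-1}-\mu^{-1}$ are bounded uniformly in $\mu$ and $\nu$. For $\nu\ne\nu'$ the operator $U_\nu^*U_{\nu'}$ tends weakly to zero. It therefore tends to zero in norm when placed between compact operators. Hence
\[
R_L=\mu^{-1}+Z,\qquad Z=\sum_{\nu\in\mathcal F}U_\nu N_\nu U_\nu^*,
\]
is a two-sided inverse of $\mu-S_L$ up to $o(1)$, uniformly in $\mu$. Following Cotlar's almost-orthogonality argument, we observe that for each fixed integer $j\geq1$
\[
(Z^*Z)^j=\sum_{\nu\in\mathcal F}U_\nu(N_\nu^*N_\nu)^jU_\nu^*+o(1).
\]
Taking the $2j$-th root of the norm and letting $j\to\infty$ gives $\limsup\|Z\|\le\sup_\nu\|N_\nu\|$. This bound does not depend on $\mathcal F$. For small $\eta$ and then large $L$, a Neumann series and Eq.~\eqref{split} give
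\begin{equation}\label{res}
(\mu-G/L)^{-1}=R_L+O(\eta)+o(1).
\end{equation}
Since $G/L$ is bounded, its spectrum eventually lies in any neighbourhood of $\Sigma$. Conversely, let $M_\nu\psi=\mu_0\psi$ with $\mu_0\ne0$ and $\|\psi\|=1$, and include $\nu$ in $\mathcal F$. Integrate Eq.~\eqref{res} over a small circle around $\mu_0$ and apply it to $U_\nu\psi$. The result is $2\pi i\,U_\nu\psi+O(\eta)+o(1)\ne0$, so the circle encloses spectrum of $G/L$. This proves the claim; the point zero is approached because $G/L$ is compact up to the term $A/L$.

Under the assumptions of Theorem~\ref{t1}(a),
\begin{equation}\label{T}
M_\omega=-i\,T\,(P_FV+P_BV^*),\qquad T\dv=Q[w\Ev]\int w\,g\,d_x\,d\mathbf r .
\end{equation}
The operator $T$ has rank one and $T^2=cT$. An eigenfunction $\psi(\zeta)$ of $P_FV+P_BV^*$ with eigenvalue $j\ne0$ obeys
\[
j\psi'=(P_F-P_B)\psi,\qquad j\psi(0)=P_B\int_0^1\psi,\qquad j\psi(1)=P_F\int_0^1\psi .
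\]
The solutions are $\psi=e^{\theta\zeta}$ with $e^\theta=q$ and $j=(P_F-P_B)/\theta$. The nonzero eigenvalues $\mp icj$ of $M_{\pm\omega}$ are exactly the coefficients of $L$ in Eq.~\eqref{law}. Under the last assumption of (a), every other $M_\nu$ contains at most one of the Volterra operators $V$, $V^*$ and has spectrum $\{0\}$. This proves (a).

For (b) it suffices to find a nonreal eigenvalue of $iM_\omega$, since $M_\omega$ or $M_{-\omega}$ then has an eigenvalue with positive real part. In the local model $E_x=1/(1+I_*)$. Cyclic permutation of factors preserves the nonzero spectrum, so we may replace the outer factors $E_x$ and $g$ in $T^\pm_\omega$ by $h=(gE_x)^{1/2}$. We restrict to functions odd in $y$, among which $\lambda_v$ is simple. With $a=hw\neq0$ the two operators become
\[
T^+=P_F|a\rangle\langle a|,\qquad T^-=P_B\big(|a\rangle\langle a|-S\big),\qquad S=hv\,\Pi_{\lambda_v+\omega}\,vh .
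\]
Let $D=T^+-T^-$, which is bounded and self-adjoint. The equation $\psi=p\,(T^+V+T^-V^*)\psi$ is equivalent to $\psi'=pD\psi$ with $\psi(1)=pT^+\int_0^1\psi$. It is solved by $\psi=e^{-p(1-\zeta)D}a$ whenever $p$ is a zero of
\[
\Delta(p)=1-P_F\int_0^p\langle a,e^{-p'D}a\rangle\,dp' .
\]
This entire function is of exponential type. Since $\Delta'<0$ on the real axis, it has at most one real zero, which is simple.

Suppose that there are no other zeros. Hadamard's theorem gives $\Delta=(1+\alpha p)e^{\beta p}$ with real $\alpha,\beta$, and the sign of $\Delta'$ forces $\alpha\beta=0$. Then $\langle a,e^{-pD}a\rangle$ is a single exponential, and $a$ is an eigenvector of $D$ with eigenvalue $0$ or $P_F\|a\|^2$. But $Da=(P_F-P_B)\|a\|^2a+P_BSa$, where $P_F-P_B$ is neither $0$ nor $P_F$. Thus $Sa$ is a nonzero multiple of $a$. This means that on the open set $\{g>0,\ y>0\}$ the function $u$ coincides with an eigenfunction of $H$ for $\lambda_v+\omega$. Applying $H$ there gives $2\omega u=0$, a contradiction. Hence $\Delta$ has a nonreal zero, and Theorem~\ref{t1} is proved.

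For Theorem~\ref{t2} we first check that two-mode wells exist. Take a smooth radial function $0\le\chi\le\frac12$, $\chi\not\equiv0$, supported in the unit disc, and set
\[
\Phi=\alpha\,[\chi(x,y-y_0)+\chi(x,y+y_0)],\qquad1\le\alpha\le2 .
\]
The first nonzero Neumann eigenvalue of $-\frac12\nabla_\perp^2$ on the unit disc exceeds $1$. Neumann conditions on the two circles therefore show that there are at most two bound states. In two dimensions each well binds, so it has a compactly supported trial function of negative energy. For large $y_0$, even and odd combinations of these give one bound state of each parity. Finally, zero fails to be regular only if $1/\alpha$ is an eigenvalue of a fixed compact operator (see the definition in Ref.~\cite{eg}). This excludes finitely many $\alpha$.

Next we construct the solitons. Simple isolated eigenfunctions depend smoothly in $\Sob^2$ on a bounded potential. In case (a), let $E$ be a small, continuous, $y$-even function on $\operatorname{supp}g$, and let $u,v$ be the two lowest modes of the well $W+g-gE$. We have to solve
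\[
E=(1+P_Fu^2+P_Bv^2)^{-1}.
\]
As $u$ is bounded below on $\operatorname{supp}g$, the right-hand side and its Lipschitz constant are $O(1/P)$. The contraction principle gives a solution, and we set $e_{*x}=I_*/(1+I_*)$ on the whole plane. In case (b) we solve $\ev=Q[(P_Fu^2+P_Bv^2)(\xh-\ev)]$, where $u,v$ are the two lowest modes of $H[\ev]$. On a small ball of $\Sob^2$, with $e_x$ even and $e_y$ odd in $y$, this map and its Lipschitz constant are $O(P)$. In both cases smoothness follows by using the mode equations and $A\ev_*=Q[I_*\xh]$ in turn.

The operator $H$ now differs from the two-mode operator $H^0$ by a small potential supported in $\operatorname{supp}g$. To control the radiation uniformly in $L$, we use a theorem of Erdo\u{g}an and Green \cite{eg}. For a real potential on $\mathbb R^2$ that is $O(|\mathbf r|^{-3-\epsilon})$ and for which zero is regular, the projection $\Pi_c$ onto the continuous spectrum satisfies
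\[
\big\|\ell^{-1}e^{iH^0\xi}\Pi_c\psi\big\|_\infty\le\frac{C\,\|\ell\psi\|_1}{|\xi|\ln^2|\xi|}\quad\text{for large }|\xi|,\qquad \ell=\ln^2(2+|\mathbf r|).
\]
With $\rho=(1+|\mathbf r|^2)^{-1}$, the norm of $\rho e^{iH^0\xi}\Pi_c\rho$ is thus integrable in $\xi$. It follows that $\rho(H^0-\lambda-i\varepsilon)^{-1}\rho$ is bounded uniformly in $\varepsilon>0$ and $\lambda\ge\lambda_v^0/2$, where $\lambda_v^0<0$ is the upper eigenvalue of $H^0$. Since $\rho^{-2}(H-H^0)$ is small, a Neumann series gives such a bound for $H$ as well. In particular $H$ has no eigenvalue $\lambda\geq\lambda_v^0/2$, and by perturbation theory it has only $\lambda_u$ and $\lambda_v$ below this value.

Let $\Pi'$ project onto the complement of $u$ and $v$. Then $\rho(H-\lambda-i\varepsilon)^{-1}\Pi'\rho$ is uniformly bounded for all real $\lambda$. For $\lambda\ge\lambda_v^0/2$ we have only subtracted two bounded pole terms, and for smaller $\lambda$ we use $H\Pi'\ge0$. The modes decay exponentially, so $|u|,|v|\le C\rho$ uniformly in $P$. Letting $\varepsilon\to0$ in \eqref{planch}, we obtain
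\begin{equation}\label{dec}
K=\big[P\,K_{\rm a}+(P_F-P_B)\,K_{\rm s}\big]\,|w\rangle\langle w|+K',\qquad\|K'\|\le CP\quad\text{for all }L .
\end{equation}
Here $K_{\rm a}$ and $K_{\rm s}$ act in $z$ with the kernels $\sin\omega(z-z')$ and $\sin\omega|z-z'|$. Both have norm at most $L$, but $K_{\rm a}$ is antisymmetric. This is why the resonance gives no gain at equal powers.

In case (a), an eigenfunction with $\re\sigma>-1$ obeys $(\sigma+1+I_*)d_x=(1+I_*)^{-1}K(gd_x)$. Its scalar product with $g(1+I_*)d_x$ gives
\[
\iint g(1+I_*)(\re\sigma+1+I_*)|d_x|^2=\re\langle gd_x,K(gd_x)\rangle\le C\big(P+|P_F-P_B|L\big)\iint g|d_x|^2 .
\]
On $\operatorname{supp}g$ we have $I_*\ge P/C$, so the left-hand side is at least $(P/C)^2\iint g|d_x|^2$. If $P$ is large and $|P_F-P_B|L/P^2$ is small, this forces $gd_x=0$. The eigenvalue equation then gives $d_x=0$, and hence $s(L)=-1$.

In case (b), Eq.~\eqref{dec} gives, with $T$ from Eq.~\eqref{T},
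\begin{equation}\label{Gweak}
G=-1+P\,K_{\rm a}T+(P_F-P_B)\,K_{\rm s}T+O(P).
\end{equation}
Since $c\to c_0\ne0$ as $P\to0$, the projection $T/c$ is uniformly bounded. The Hilbert norm $(\|T\dv/c\|^2+\|\dv-T\dv/c\|^2)^{1/2}$ is thus equivalent to $\|\dv\|$, uniformly in $P$ and $L$. In this norm $T$ is self-adjoint and $K_{\rm a}T$ is skew-adjoint. The real part of the quadratic form of $G$ now yields the bound \eqref{weak}.

For the threshold, let $q\ne1$. By \eqref{weak} there is a fixed $l_0>0$ such that the soliton is stable for $PL\le l_0$. For $PL\ge l_0$, the limit $P\to0$ implies $\omega L\to\infty$. Also $M_{\pm\omega}/P$ converges in norm to an operator $M^0_\pm$ of the form \eqref{T}, with $c_0$ in place of $c$. Equation~\eqref{Gweak} becomes
\[
\frac{G+1}{PL}=\sum_\pm U_{\pm\omega}M^0_\pm U_{\pm\omega}^*+o(1).
\]
The argument leading to Eq.~\eqref{res} applies and gives $s(L)+1=[1+o(1)]\,\Gamma L$, uniformly for $PL\ge l_0$. This proves the stated threshold. Finally, in both cases $c\neq0$ and $H$ has only two eigenvalues. Theorem~\ref{t1}(a) therefore gives instability for $q\ne1$ and large $L$, which completes the proof of Theorem~\ref{t2}.

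It remains to prove Theorem~\ref{t3}. The exact equation for the deviation is
\[
\partial_t\dv=-\dv+Q\big[(I-I_*)\Ev-I\dv\big].
\]
Let $\delta F$ and $\delta B$ be the deviations of the beams. The triangle and Cauchy--Schwarz inequalities give
\[
|I-I_*|=\big|\sqrt I-\sqrt{I_*}\big|\big(\sqrt I+\sqrt{I_*}\big)\le\big(|\delta F|^2+|\delta B|^2\big)^{1/2}\sqrt{1+I}\,\sqrt{1+I_*}.
\]
We have $i\partial_z\delta F=H[\ev]\delta F-gd_x\sqrt{P_F}\,u\,e^{-i\lambda_uz}$ with $\delta F(0)=0$. Propagation with $H[\ev]$ conserves power, so
\[
\|\delta F(z)\|\le\|g\|_\infty\sqrt{P_F}\,\|u\|_\infty\int_0^z\|\dv(z')\|\,dz' .
\]
The analogous bound for $\delta B$ contains $\int_z^L$. Both integration operators have norm $2L/\pi$ on $\Leb^2(0,L)$. With $\mathcal N=\|\sqrt{1+I}\,\dv\|\ge\|\dv\|$ and $\vartheta=2bL/\pi\le1$ we find
\[
\frac12\frac{d}{dt}\|\dv\|^2\le-\mathcal N^2+\vartheta\,\mathcal N\|\dv\|\le-(1-\vartheta)\|\dv\|^2,
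\]
which is the first estimate. For copropagating beams both integrals start at $z=0$. In the norm $\|e^{-\beta z}\dv\|$ they are bounded by $1/\beta$, and the same argument applies with $\vartheta=b/\beta\le1$. Thus $\|\dv(t)\|\le e^{\beta L-(1-b/\beta)t}\|\dv(0)\|$, and $\beta=\sqrt{bt/L}$ gives the second estimate. Differentiating the flow at $\dv=0$ gives the same bounds for the linearized equations, and hence the statements on $s(L)$ made after the theorem.

In summary, we have shown that CP dipole-mode vector solitons in a two-mode core can be stable at every crystal length, and that for these solitons equal powers are necessary and sufficient. With unequal powers, every such soliton of the focusing local model is unstable in long crystals, whether or not there is a core or a lattice. In the anisotropic model the same holds under the conditions of Theorem~\ref{t1}(a). The stable states are purely self-trapped in the local model, whereas our construction in the anisotropic model needs a channel. The case of exactly equal powers in a homogeneous crystal and the influence of beam-bending are not settled here.

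\begin{thebibliography}{99}
\bibitem{haelterman} M. Haelterman, A. P. Sheppard, and A. W. Snyder, Opt. Commun. \textbf{103}, 145 (1993).
\bibitem{cohen} O. Cohen et al., Opt. Lett. \textbf{27}, 2013 (2002).
\bibitem{schroeder} J. Schr\"oder, Ph. Jander, C. Denz, T. Richter, K. Motzek, and F. Kaiser, ``Counterpropagating dipole-mode vector soliton,'' Opt. Lett. \textbf{30}, 1042 (2005).
\bibitem{belic03} M. Beli\'c, Ph. Jander, A. Strini\'c, A. Desyatnikov, and C. Denz, Phys. Rev. E \textbf{68}, 025601 (2003).
\bibitem{motzek03} K. Motzek, Ph. Jander, A. Desyatnikov, M. Beli\'c, C. Denz, and F. Kaiser, Phys. Rev. E \textbf{68}, 066611 (2003).
\bibitem{jander} Ph. Jander et al., Opt. Lett. \textbf{30}, 750 (2005).
\bibitem{jovic} D. Jovi\'c, M. Petrovi\'c, M. Beli\'c, J. Schr\"oder, Ph. Jander, and C. Denz, Opt. Express \textbf{13}, 10717 (2005).
\bibitem{belic04} M. Beli\'c et al., Opt. Express \textbf{12}, 708 (2004).
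\bibitem{review} M. S. Petrovi\'c, M. R. Beli\'c, C. Denz, and Yu. S. Kivshar, Laser Photonics Rev. \textbf{5}, 214 (2011); arXiv:0910.4700.
\bibitem{koke} S. Koke et al., Opt. Express \textbf{15}, 6279 (2007).
\bibitem{garcia} J. J. Garc\'ia-Ripoll, V. M. P\'erez-Garc\'ia, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. Lett. \textbf{85}, 82 (2000).
\bibitem{za} A. A. Zozulya and D. Z. Anderson, Phys. Rev. A \textbf{51}, 1520 (1995).
\bibitem{yang} J. Yang and D. E. Pelinovsky, Phys. Rev. E \textbf{67}, 016608 (2003).
\bibitem{motzek01} K. Motzek et al., Opt. Commun. \textbf{197}, 161 (2001).
\bibitem{weiss} S. Weiss, S. Sternklar, and B. Fischer, Opt. Lett. \textbf{12}, 114 (1987).
\bibitem{fischer} B. Fischer, S. Sternklar, and S. Weiss, IEEE J. Quantum Electron. \textbf{25}, 550 (1989).
\bibitem{tmi} C. Jauregui, C. Stihler, and J. Limpert, Adv. Opt. Photon. \textbf{12}, 429 (2020).
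\bibitem{engin} D. Engin, M. Segev, S. Orlov, A. Yariv, and G. C. Valley, J. Opt. Soc. Am. B \textbf{11}, 1708 (1994).
\bibitem{kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981), Chap.~5.
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III} (Academic, 1979).
\bibitem{eg} M. B. Erdo\u{g}an and W. R. Green, Commun. Math. Phys. \textbf{319}, 791 (2013), Theorem 1.1; arXiv:1202.0050.
\end{thebibliography}

\end{document}
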